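\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bpsi}{\mathcal{B}^{\psi}(X)}

\begin{document}

\title{An Elementary Proof Of Strong Continuity\\
For Generalised Feller Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of D\"orsek and
Teichmann that a locally bounded semigroup on a weighted space of functions
is strongly continuous as soon as it is pointwise continuous at zero. The
proof uses no measures, integrals or linear functionals. It needs only
Cantor's intersection theorem for compact sets and Baire's theorem for an
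interval, and it applies without change to vector-valued functions.
\end{abstract}

\section{Introduction}

For the Markov semigroup of a stochastic (partial) differential equation, the
convergence $P_tf(x)\to f(x)$ as $t\to0+$ is usually easy to check at each
fixed state $x$. The analysis of approximation schemes calls for convergence
in norm. For Feller semigroups on locally compact spaces, the first property
is known to imply the second \cite[Chapter~17]{Kallenberg}. D\"orsek and
Teichmann \cite[Theorem~3.2]{DT} proved the same implication on the weighted
spaces $\Bpsi$, which allow unbounded functions and infinite-dimensional state
spaces $X$; a more specific setting had been studied by R\"ockner and Sobol
\cite{RS}. Their theorem underlies the convergence rates for splitting schemes
in \cite{DT}, as well as the later theory of generalised Feller processes
\cite{CT,CMT}.

The proof in \cite{DT}, to which \cite{CT,CMT} refer, is the only one we know
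of in this generality. It first identifies the dual of $\Bpsi$. This takes the
Riesz representation theorem on completely regular spaces, and a further
argument showing that the representing measures integrate $\psi$. Dominated
convergence then gives weak continuity. Finally, the proof invokes the theorem
that weakly continuous semigroups are strongly continuous
\cite[Theorem~I.5.8]{EN}, whose standard proof rests on weak integrals,
Krein's theorem on convex hulls of weakly compact sets, and the Hahn--Banach
theorem.

We prove the full theorem without any of these tools. There are two
observations.
\begin{itemize}
\item The pointwise limit in $\Bpsi$ of a bounded sequence is a norm limit of
  convex combinations of its terms. Hence the orbit $t\mapsto P_tf$,
  \emph{including its starting point $f$}, lies in the closed span of the
  vectors $P_qf$ with $q>0$ rational.
\item The orbit is therefore separable, and Baire's theorem shows that the
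  semigroup is strongly continuous at each of these vectors $P_qf$.
\end{itemize}
The vectors of strong continuity form a closed subspace, which must then
contain $f$.

Both observations have classical ancestors. For continuous functions on an
interval, the first goes back to Zalcwasser \cite{Zalcwasser} and to Gillespie
and Hurwitz \cite{GH}. On compact spaces it can be obtained without measure
theory from Pt\'ak's combinatorial lemma \cite{Ptak}, from Simons' inequality
\cite{Simons}, or from Dini's theorem and Hahn--Banach separation, as done by
K\'annai \cite{Kannai}. Category arguments for continuity at positive times
are also well known, see Chernoff and Marsden \cite{CM} and, for separately
continuous functions in general, Namioka \cite{Namioka}. We claim neither
principle as new. Our contribution is to reduce the theorem to these two
steps, and to prove the first one directly in $\Bpsi$ by a single estimate
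(Lemma~\ref{lem:cut}). No result from the works just cited enters the proof.

\begin{example}
Continuous functions $f_n\colon[0,1]\to[0,1]$ with maximum one and disjoint
supports tend to zero pointwise but not uniformly, whereas the mean of the
first $n$ of them has supremum norm $1/n$. This is the effect behind the first
observation. It depends on compactness: on $\mathbb{R}$, a sequence of bounded
continuous functions that vanish on $[-n,n]$ and equal one outside
$[-n-1,n+1]$ tends to zero pointwise, yet all its convex combinations have
supremum norm one. In $\Bpsi$, the weight supplies the compactness.
\end{example}

\section{Convex Approximation In Weighted Spaces}

This section establishes the first observation. We begin with the setting of
\cite{DT}, in which $X$ is a completely regular Hausdorff space.

\begin{definition}
An \emph{admissible weight function} is a map $\psi\colon X\to(0,\infty)$ all
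of whose sublevel sets $K_R:=\{x\in X\colon\psi(x)\le R\}$, $R>0$, are compact.
For $f\colon X\to\mathbb{R}$, put
\[
  \lVert f\rVert_\psi:=\sup_{x\in X}\psi(x)^{-1}\lvert f(x)\rvert .
\]
The space $\Bpsi$ is the closure of the bounded continuous functions
$\mathrm{C}_b(X)$ in the space of all $f$ with $\lVert f\rVert_\psi<\infty$.
\end{definition}

Fix such a weight $\psi$. It is lower semicontinuous, because the sets $K_R$
are closed. It is bounded away from zero, because the decreasing compact sets
$K_{1/n}$ have empty intersection. For $c>0$, write
\[
  L_c(f):=\{x\in X\colon\lvert f(x)\rvert\ge c\psi(x)\}.
\]
The next lemma is the only property of $\Bpsi$ that we need.

\begin{lemma}\label{lem:compact}
The set $L_c(f)$ is compact for all $f\in\Bpsi$ and $c>0$.
\end{lemma}

\begin{proof}
If $f\in\mathrm{C}_b(X)$, then $c\psi-\lvert f\rvert$ is lower semicontinuous,
so $L_c(f)$ is closed; and $L_c(f)\subset K_R$ once $cR\ge\sup\lvert f\rvert$.
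For general $f$, choose $f_n\in\mathrm{C}_b(X)$ with
$\delta_n:=\lVert f-f_n\rVert_\psi<c$ and $\delta_n\to0$. The triangle
inequality gives $L_c(f)=\bigcap_n L_{c-\delta_n}(f_n)$, an intersection of
compact sets.
\end{proof}

For $A\subset X$ and a nonempty set $\mathcal{C}\subset\Bpsi$, let
\[
  \lVert g\rVert_A:=\sup_{x\in A}\psi(x)^{-1}\lvert g(x)\rvert,
  \qquad
  v(\mathcal{C},A):=\inf_{g\in\mathcal{C}}\lVert g\rVert_A ,
\]
with $\lVert g\rVert_\emptyset:=0$. If all members of a convex set are large
somewhere on $A$, then they are already large on the part of $A$ where a near
minimiser is large.

\begin{lemma}\label{lem:cut}
Let $\mathcal{C}$ be a nonempty convex subset of the closed unit ball of
$\Bpsi$, and suppose that $v(\mathcal{C},A)>c>0$. Then
$v(\mathcal{C},A\cap L_c(g))>c$ for some $g\in\mathcal{C}$.
\end{lemma}

\begin{proof}
Write $v(\mathcal{C},A)=c+2\lambda=:v$, so that $0<\lambda<1$. Choose
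$g\in\mathcal{C}$ with $\lVert g\rVert_A\le v+\lambda^2$, and put
$B:=A\cap L_c(g)$. For any $h\in\mathcal{C}$, the function
$u:=(1-\lambda)g+\lambda h$ belongs to $\mathcal{C}$. Thus
$\lVert u\rVert_A\ge v$, while $\lVert u\rVert_{A\setminus B}\le c+\lambda<v$.
It follows that
\[
  v\le\lVert u\rVert_B\le(1-\lambda)v+\lambda^2+\lambda\lVert h\rVert_B ,
\]
and hence $\lVert h\rVert_B\ge v-\lambda=c+\lambda$ for every
$h\in\mathcal{C}$.
\end{proof}

\begin{theorem}\label{thm:convex}
If a bounded sequence $(f_n)_{n\ge1}$ in $\Bpsi$ converges pointwise to
$f\in\Bpsi$, then $f$ lies in the norm closure of the convex hull of the $f_n$.
\end{theorem}

\begin{proof}
After subtracting $f$ and rescaling, we may assume that $f=0$ and
$\lVert f_n\rVert_\psi\le1$. Let $\mathcal{C}_n$ be the convex hull of
$\{f_k\colon k\ge n\}$. If the claim fails, then $v(\mathcal{C}_1,X)>c$ for
some $c>0$. Starting from $A_0:=X$, Lemma~\ref{lem:cut} recursively provides
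$g_n\in\mathcal{C}_n$ such that $A_n:=A_{n-1}\cap L_c(g_n)$ satisfies
\[
  v(\mathcal{C}_{n+1},A_n)\ge v(\mathcal{C}_n,A_n)>c .
\]
The sets $A_n$, $n\ge1$, are nonempty and decreasing, and they are compact by
Lemma~\ref{lem:compact}. So they have a common point $x$. For every $n$,
\[
  0<c\psi(x)\le\lvert g_n(x)\rvert\le\sup_{k\ge n}\lvert f_k(x)\rvert ,
\]
which contradicts $f_k(x)\to0$.
\end{proof}

\begin{remark}
Refuting a lower bound for convex means by a finite intersection property is
Pt\'ak's strategy \cite{Ptak}. Testing a near minimiser against a convex
perturbation is also the idea behind the proof of Simons' inequality
\cite{Simons}. With compactness at hand, one perturbation per step is enough,
and no infinite convex combinations have to be formed.
\end{remark}

\section{Strong Continuity Of Generalised Feller Semigroups}

We turn to the theorem itself. Consider bounded linear operators $P_t$,
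$t\ge0$, on $\Bpsi$, subject to the following conditions from \cite{DT}:
\begin{enumerate}
\item[\textbf{F1}] $P_0$ is the identity;
\item[\textbf{F2}] $P_{t+s}=P_tP_s$ whenever $s,t\ge0$;
\item[\textbf{F3}] $P_tf(x)\to f(x)$ as $t\to0+$, for each $f\in\Bpsi$ and
  each $x\in X$;
\item[\textbf{F4}] for some $C<\infty$ and $\varepsilon>0$, the operator norm
  of $P_t$ is at most $C$ for $0\le t\le\varepsilon$.
\end{enumerate}
A \emph{generalised Feller semigroup} is such a family consisting of positive
operators. As in \cite{DT}, positivity is not needed for the following result.

\begin{theorem}[{\cite[Theorem~3.2]{DT}}]\label{thm:main}
Under \textbf{F1} to \textbf{F4}, every $f\in\Bpsi$ satisfies
\[
  \lim_{t\to0+}\lVert P_tf-f\rVert_\psi=0 .
\]
\end{theorem}

\begin{proof}
Put $p(g):=\limsup_{h\to0+}\lVert P_hg-g\rVert_\psi$. This is a seminorm with
$p(g)\le(C+1)\lVert g\rVert_\psi$, so its kernel is a closed subspace. We have
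to show that $p(f)=0$.

Let $D$ be the countable set of rational linear combinations of the vectors
$P_qf$, $q\in\mathbb{Q}\cap(0,\varepsilon)$. The orbit $t\mapsto P_tf$ is
bounded on $[0,\varepsilon]$ by \textbf{F4}. It is pointwise right continuous,
by \textbf{F2} and \textbf{F3} applied to $P_tf$. Approaching $t$ from the
right through rational times, we obtain from Theorem~\ref{thm:convex} that
\begin{equation}\label{eq:orbit}
  P_tf\in\overline{D}\qquad\text{for all }t\in[0,\varepsilon).
\end{equation}
In particular, $f=P_0f\in\overline{D}$. It therefore suffices to prove that
$p(P_sf)=0$ for $0<s<\varepsilon$.

Fix such an $s$, and let $\eta>0$. By \eqref{eq:orbit}, the countably many
sets
\[
  S_g:=\{t\in(0,s)\colon\lVert P_tf-g\rVert_\psi\le\eta\},\qquad g\in D,
\]
cover $(0,s)$. By Baire's theorem, some $S_g$ is dense in a nonempty open
interval $I\subset(0,s)$. Every $t\in I$ is then a limit from the right of
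points of $S_g$, and for each $x$ the inequality
$\lvert P_tf(x)-g(x)\rvert\le\eta\psi(x)$ is preserved under such limits.
Hence $I\subset S_g$. Pick $t\in I$. For all $h>0$ with $t+h\in I$,
\[
  \lVert P_hP_sf-P_sf\rVert_\psi
  =\lVert P_{s-t}(P_{t+h}f-P_tf)\rVert_\psi
  \le2C\eta .
\]
Thus $p(P_sf)\le2C\eta$, and $\eta>0$ was arbitrary.
\end{proof}

\begin{remark}\label{rem:subspace}
The proof uses neither the complete regularity of $X$ nor the completeness of
the function space, and the only operation it performs on the orbit is to take
finite linear combinations. Theorem~\ref{thm:main} therefore holds for
semigroups defined on any linear subspace of $\Bpsi$. It also holds for
functions with values in a normed space $Z$: read $\lvert\cdot\rvert$ as the
norm of $Z$ throughout, and \textbf{F3} as convergence in that norm. On the
other hand, \textbf{F4} cannot be omitted; see the counterexample in
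\cite{CMT}.
\end{remark}

\section{An Example: Weakly Continuous Semigroups}

The result on weak continuity that is an input in \cite{DT} now becomes a
special case. Let $(T_t)_{t\ge0}$ be a semigroup of bounded linear operators
on a real Banach space $Y$, with $T_0$ the identity and $T_ty\to y$ weakly as
$t\to0+$ for all $y\in Y$. Take for $X$ the closed unit ball of $Y^*$ with the
weak-$*$ topology, and let $\psi\equiv1$. Then $X$ is compact, $Y$ is
isometric to a subspace of $\mathrm{C}(X)=\Bpsi$, and the weak convergence is
exactly \textbf{F3}. For any sequence $t_n\to0+$, two applications of the
uniform boundedness principle show that $\sup_n\lVert T_{t_n}\rVert<\infty$,
which gives \textbf{F4}. By Remark~\ref{rem:subspace}, $(T_t)_{t\ge0}$ is
strongly continuous.

\end{document}
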